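\documentclass[prb]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Provable Anti-Chaos Control and Entropy Growth for the Coupled Nonlinear Schr\"odinger Equations with Time-Delay Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Travelling waves of the focusing coupled nonlinear Schr\"odinger (CNLS) equations are considered under the sinusoidal time-delay feedback that Tang and Zhen proposed for secure optical communication. Chaos in this system has so far been supported only numerically. Three results are proved:
(I) If the two polarizations have different propagation constants, then for every nonzero feedback amplitude $\varsigma$ and every positive delay, all sufficiently large gains $\sigma$ produce a full shift. The topological entropy is at least a constant times $(\varsigma^2|\sigma|)^{1/3}$.
(II) On the waves of amplitude at most $R$, the entropy has the exact order $R\log|\sigma|$, for $R$ between a fixed threshold and $|\sigma|^{1/4}$.
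(III) If the propagation constants are equal, the entropy vanishes for every amplitude, gain and delay.
\end{abstract}

\maketitle

Vector solitons and periodic pulse trains are natural carriers of information in birefringent optical fibers. A standard model for them is the CNLS system of Manakov~\cite{Manakov},
\begin{equation}\label{cnls}
iu_x+u_{tt}+2\kappa(|u|^2+|v|^2)u=0,\qquad
iv_x+v_{tt}+2\kappa(|u|^2+|v|^2)v=0 .
\end{equation}
Here $u$ and $v$ are the envelopes of the two polarizations, $x$ is the distance along the fiber, $t$ is the retarded time, and $\kappa>0$. The travelling waves of Eqs.~(\ref{cnls}) obey the integrable Garnier system and include explicit elliptic solutions~\cite{FT,CEEK}.

A chaotic carrier can mask a message~\cite{Argyris}, and this has motivated methods for making a regular system chaotic. Wang, Chen and Yu~\cite{WCY} proposed to feed back a small sinusoidal function of a delayed output. Their argument approximates the delay equation by a map. Zhou, Chen and Yang~\cite{ZCY} later gave conditions for Li--Yorke chaos in a simple system under delayed feedback. Symbolic dynamics has also been proved for scalar delay equations with specially constructed nonlinearities~\cite{LW,LS} and, with computer assistance, for the Mackey--Glass equation near particular parameter values~\cite{HLM}. These results do not apply to the travelling waves of Eqs.~(\ref{cnls}).

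Tang and Zhen~\cite{TZ} applied the method of Ref.~\cite{WCY} to those waves, and inferred chaos from phase projections and power spectra at one set of parameters. To our knowledge, neither a proof nor an entropy estimate has been given for their system. In this paper we prove chaos for the exact delay equation on an unbounded parameter region, bound the entropy from both sides, and determine when a large gain fails to produce chaos. The construction follows the idea of the anti-integrable limit~\cite{AA,BT}, in which a symbol sequence is prescribed first and an orbit is then found for it. The upper bound adapts the idea of determining nodes~\cite{FoiasTemam}.

Put $u=X_1(\xi)e^{i(a_2x-b_2t)}$ and $v=X_2(\xi)e^{i(a_3x-b_2t)}$, with $X_1,X_2$ real, $\xi=a_1x-b_1t$, $b_1\neq0$ and $a_1=-2b_1b_2$. Then Eqs.~(\ref{cnls}) reduce to the case $\delta=0$ of
\begin{equation}\label{sys}
\begin{aligned}
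X_{1,\xi\xi}&=(o_1+\delta)X_1-o_2(X_1^2+X_2^2)X_1,\\
X_{2,\xi\xi}&=(o_3+\delta)X_2-o_2(X_1^2+X_2^2)X_2,
\end{aligned}
\end{equation}
where $o_1=(a_2+b_2^2)/b_1^2$, $o_3=(a_3+b_2^2)/b_1^2$ and $o_2=2\kappa/b_1^2>0$. Ref.~\cite{TZ} writes a separate cubic coefficient $o_4$ in the second equation, but the reduction forces $o_4=o_2$. With $Y_i=X_{i,\xi}$, the feedback of Ref.~\cite{TZ} is
\begin{equation}\label{feedback}
\delta(\xi)=\varsigma\sin[\sigma h(\xi-\tau)],\qquad h=X_2Y_1-X_1Y_2 .
\end{equation}
We assume throughout that $\tau>0$ and $\varsigma\sigma\neq0$.

Let $\mathcal K(R)$ be the set of solutions of System~(\ref{sys})--(\ref{feedback}) on the whole line with $o_2(X_1^2+X_2^2)\le R^2$. By the Arzel\`a--Ascoli theorem it is compact under locally uniform convergence of $(X_i,Y_i)$. Translation in $\xi$ is a flow on it, whose topological entropy we denote by $\mathcal H(R)$. Set
\[
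\gamma=\frac{|\sigma|\,|o_1-o_3|}{2o_2},\qquad
\Gamma=(\varsigma^2\gamma)^{1/3},\qquad
R_0=\frac1\tau+\sqrt{|o_1|+|o_3|},\qquad
R_1=R_0+\sqrt{|\varsigma|}.
\]
There is an absolute constant $C_0$ for which the following statements hold.

\medskip\noindent\textbf{Theorem 1.}
\emph{Suppose that $\gamma\ge C_0\tau$ and $\Gamma\ge C_0R_0$. Then $\mathcal K(\Gamma)$ contains a compact invariant set on which a return map has a full shift on at least four symbols as a factor. Every periodic symbol sequence is realized by a periodic solution, and}
\[
\mathcal H(\Gamma)\ge \Gamma/C_0 .
\]

\noindent\textbf{Theorem 2.}
\emph{(a) If $R\ge R_1$, then $\mathcal H(R)\le C_0R\log(2+|\sigma|R^3/o_2)$.}

\emph{(b) Fix all parameters except $\sigma$, with $o_1\ne o_3$. If $|\sigma|$ is large enough and $C_0R_1\le R\le|\sigma|^{1/4}$, then}
\[
C_0^{-1}R\log|\sigma|\le\mathcal H(R)\le C_0R\log|\sigma| .
\]

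\emph{(c) If $o_1=o_3$, then $\mathcal H(R)=0$ for all $R$, $\varsigma$, $\sigma$ and $\tau$.}
\medskip

When $o_1\ne o_3$, both hypotheses of Theorem~1 hold for large $|\sigma|$, however small $\varsigma$ is. Thus a large gain produces positive entropy if and only if $o_1\neq o_3$.

We begin with Theorem~2(c). Differentiation gives $h_\xi=(o_1-o_3)X_1X_2$. If $o_1=o_3$, then $h$ and $\delta$ are constant along each solution. An ergodic measure is therefore carried by one level of $h$, where System~(\ref{sys}) is a central-force problem. If $h\ne0$, the flow is an isometric circle extension of the planar radial flow. If $h=0$, each motion stays on a line through the origin and is again governed by a planar flow. Planar flows have zero entropy and isometric extensions add none, so the variational principle~\cite{Walters} proves (c).

From now on $o_1\ne o_3$. Exchanging $X_1$ with $X_2$, reflecting $X_2$, and using the oddness of the sine, we may assume that $o_1>o_3$ and $\varsigma,\sigma>0$. For $R>0$ put $s=R\xi$, $Z=Z_1+iZ_2=\sqrt{o_2}\,(X_1+iX_2)/R$, and
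\[
\alpha=\frac{o_1+o_3}{2R^2},\quad \beta=\frac{o_1-o_3}{2R^2},\quad
\chi=\frac{\varsigma}{R^2},\quad \mu=\frac{\sigma R^3}{o_2},\quad T=R\tau .
\]
With a dot for $d/ds$ and $L=Z_1\dot Z_2-Z_2\dot Z_1$, the system becomes
\begin{equation}\label{Z}
\ddot Z=\big[\alpha-\chi\sin\mu L(s-T)-|Z|^2\big]Z+\beta\bar Z,
\qquad \dot L=-2\beta Z_1Z_2 .
\end{equation}
When $L>0$, we write $Z=re^{i\theta}$ and take $\theta$ as the independent variable, with a prime for $d/d\theta$. The variables $V=L/r$ and $W=-\dot r$ satisfy $ds/d\theta=LV^{-2}$, and Eq.~(\ref{Z}) is equivalent to
\begin{equation}\label{polar}
\begin{aligned}
V'&=W-\beta L^2V^{-3}\sin2\theta,\\
W'&=-V+L^4V^{-5}-\big[\alpha+\beta\cos2\theta-\chi\sin\mu L(\theta^-)\big]L^2V^{-3},\\
L'&=-\beta L^3V^{-4}\sin2\theta .
\end{aligned}
\end{equation}
The delayed angle $\theta^-$ is defined by $\int_{\theta^-}^{\theta}LV^{-2}=T$. The extrema of $L$ occur exactly at $\theta_j=j\pi/2$.

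For $\chi=0$ and small $|\alpha|+\beta$, Eq.~(\ref{Z}) has the elliptic solution
\[
Z_*=A\,{\rm cn}(s,k)+iB\,{\rm sn}(s,k),\qquad
k^2=2\beta,\quad A^2=1+\alpha+\beta,\quad B^2=1+\alpha-3\beta ,
\]
with $L_*=AB\,{\rm dn}(s,k)$. Its polar variables $V_*,W_*,L_*$ are $\pi$-periodic in $\theta$. It passes from one axis to the next in the quarter period $P=\pi/2+O(\beta)$. We call $R$ \emph{tuned} if
\[
T=(N+\tfrac13)P\quad\text{for an integer } N .
\]
By continuity, $[R/2,R]$ contains a tuned value whenever $R/R_0$ exceeds an absolute constant. Define
\begin{equation}\label{param}
\Lambda=\mu\beta=\gamma R,\qquad \eta=\chi\sqrt{\pi/\Lambda},\qquad
K=4\Lambda\eta=4\sqrt\pi\,(\Gamma/R)^{3/2}.
\end{equation}

At large gain the feedback averages out, except that each extremum of $L$ causes a kick of size about $\eta$ one delay later. Such a kick changes the later phases $\mu L$ by an amount of order $K$. When $K$ is large, this allows us to prescribe the extrema and solve for the kicks.

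\medskip\noindent\textbf{Proposition.}
\emph{There is an absolute $\epsilon>0$ with the following property. Suppose that $R$ is tuned and}
\begin{equation}\label{hyp}
|\alpha|+\beta\le\epsilon,\qquad T\ge1,\qquad T\eta\le\epsilon,\qquad K\ge2/\epsilon .
\end{equation}
\emph{Let $n=\lfloor\epsilon K\rfloor$, and let $m_j$ be the $2$-periodic integers for which}
\[
e_j=2\pi m_j+(-1)^j\pi/4-\mu L_*(\theta_j)\in[0,2\pi).
\]
\emph{Then for every $\omega\in\{0,\dots,n-1\}^{\mathbb Z}$, System~(\ref{polar}) has a solution on the whole line with $|V-V_*|\le\eta$, $|L-L_*|\le4\beta\eta$ and}
\begin{equation}\label{code}
\mu L(\theta_j)=2\pi(m_j+\omega_j)+(-1)^j\pi/4+\phi_j,\qquad |\phi_j|\le\pi/2 .
\end{equation}
\emph{The solution can be chosen periodic if $\omega$ is periodic.}
\medskip

In the proof, all implied constants are absolute and independent of $\epsilon$, which is fixed at the end. Conditions~(\ref{hyp}) give $\eta\le\epsilon$ and $\Lambda\ge\epsilon^{-2}/2$. Substituting
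\begin{equation}\label{subst}
V=V_*+\eta\rho,\qquad W=W_*+\eta w,\qquad L=L_*+4\beta\eta q
\end{equation}
into System~(\ref{polar}) yields
\begin{equation}\label{dev}
\rho'=w+E_1,\qquad w'=-6\rho+f+E_2,\qquad q'=\rho\sin2\theta+E_3 ,
\end{equation}
where $f=\sqrt{\Lambda/\pi}\,L^2V^{-3}\sin\mu L(\theta^-)$. The remainders $E_i(\theta,\rho,q)$ are smooth, $\pi$-periodic in $\theta$, and independent of $w$. Since $V_*,L_*=1+O(\epsilon)$, the mean value theorem gives $E_i=O(\epsilon)$ for $|\rho|,|q|\le1$.

Let $\mathcal B$ be the set of triples $(\rho,q,\phi)$ such that $\rho,q:\mathbb R\to[-1,1]$ have Lipschitz constant at most $5$ and $\phi\in[-\pi/2,\pi/2]^{\mathbb Z}$. This set is convex, and it is compact under locally uniform convergence. Each triple defines $V$ and $L$ by Eq.~(\ref{subst}), and hence defines $\theta^-$. Both $V$ and $L$ equal $1+O(\epsilon)$ and have Lipschitz constant $O(\epsilon)$.

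Along $Z_*$ we have $s=2P\theta/\pi+O(\epsilon)$ uniformly. Also $LV^{-2}=L_*V_*^{-2}+O(\eta)$. The tuning and the bound $T\eta\le\epsilon$ therefore give
\begin{equation}\label{timing}
\theta^-=\theta-N\pi/2-\pi/6+O(\epsilon).
\end{equation}
On $J_j=[\theta_j-\pi/4,\theta_j+\pi/4)$ define a trial phase
\[
\Psi(\vartheta)=2\pi(m_j+\omega_j)+(-1)^j\frac\pi4+\phi_j
-\Lambda\int_{\theta_j}^{\vartheta}L^3V^{-4}\sin2\theta\,d\theta .
\]
Until the fixed point is found, $f$ is evaluated with $\Psi(\theta^-)$ in place of $\mu L(\theta^-)$. Put $I_j=[\theta_j,\theta_{j+1}]$, $t_j=\theta_j+\pi/6$, and
\[
c_j=\int_{I_j}f,\qquad
g(\theta)=\int_{\theta_j}^{\theta}f-c_j\mathbf 1_{\{\theta>t_j\}}\quad(\theta\in I_j).
\]

\noindent\textbf{Lemma 1.}
\emph{Uniformly on $\mathcal B$ and in $j$,}
\[
c_j=\sin\phi_{j-N}+O(\sqrt\epsilon),\qquad |g|\le4,\qquad \int_{I_j}|g|=O(\sqrt\epsilon).
\]

\noindent\emph{Proof.}
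Let $l=j-N$. By Eq.~(\ref{timing}), as $\theta$ crosses $I_j$, the angle $\vartheta=\theta^-$ increases from $\theta_l-\pi/6+O(\epsilon)$ to $\theta_l+\pi/3+O(\epsilon)$.

On $J_l$ put $x=\vartheta-\theta_l$ and $a(x)=(L^3V^{-4})(\theta_l+x)$. Define $\bar a$ by
\[
\int_0^xa(x')\sin2x'\,dx'=\bar a(x)\sin^2x .
\]
Since $\bar a$ is a weighted mean of $a$, we have $\bar a=1+O(\epsilon)$ and $a-\bar a=O(\epsilon|x|)$. Hence $d\bar a/dx=2(a-\bar a)\cot x=O(\epsilon)$. The variable $y=\sqrt{\bar a}\,\sin x$ satisfies $dy/dx=a\cos x/\sqrt{\bar a}$. Moreover $d\theta/d\vartheta=(LV^{-2})(\vartheta)/(LV^{-2})(\theta)$. It follows that
\[
f\,d\theta=\sqrt{\Lambda/\pi}\;b(y)\sin\big[\Psi(\theta_l)-(-1)^l\Lambda y^2\big]\,dy ,
\]
where $b$ has Lipschitz constant $O(1)$ and $b(0)=1+O(\epsilon)$.

We use the Fresnel relations, valid for $y>0$,
\[
\int_{\mathbb R}e^{it^2}dt=\sqrt\pi e^{i\pi/4},\qquad
\Big|\int_0^ye^{it^2}dt\Big|\le2,\qquad
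\Big|\int_y^\infty e^{it^2}dt\Big|\le\frac1y .
\]
Integrate by parts against the Fresnel tail, separately on each side of $y=0$. This shows that replacing $b$ by $b(0)$ changes the integral over any subinterval by $O(\Lambda^{-1/2}\log\Lambda)=O(\sqrt\epsilon)$. The same substitution applies on the part of the range lying in $J_{l+1}$. There $|y|$ is bounded below, so that part contributes $O(\Lambda^{-1/2})$. Consequently $|\int_{\theta_j}^\theta f|\le4/\sqrt\pi+O(\sqrt\epsilon)$.

If $|\theta-t_j|\ge\sqrt\epsilon$, Eq.~(\ref{timing}) puts $\theta^-$ at distance at least $\sqrt\epsilon/2$ from $\theta_l$. The normalized Fresnel tail is then $O((\Lambda\epsilon)^{-1/2})=O(\sqrt\epsilon)$. The complete Fresnel integral equals $\sin[\Psi(\theta_l)-(-1)^l\pi/4]=\sin\phi_l$. For such $\theta$ we thus have
\[
\int_{\theta_j}^\theta f=\mathbf 1_{\{\theta>t_j\}}\sin\phi_l+O(\sqrt\epsilon).
\]
All three claims follow, since $1+4/\sqrt\pi<4$. $\square$
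\medskip

Next we invert the linear kicked system. For $F=(F_1,F_2,F_3)$ write $\|F\|=\sup_j\int_{I_j}|F|$.

\medskip\noindent\textbf{Lemma 2.}
\emph{Let $(q_j)$ be a bounded sequence and let $\|F\|<\infty$. There is a unique bounded collection $(\rho,w,q,(p_j))$ such that}
\[
\rho'=w+F_1,\qquad w'=-6\rho+F_2,\qquad q'=\rho\sin2\theta+F_3,\qquad q(\theta_j)=q_j ,
\]
\emph{where $\rho$ and $q$ are continuous, and $w$ is continuous except for a jump $p_j$ at each $t_j$. Its supremum norm is $O(\sup_j|q_j|+\|F\|)$. On bounded sets of data, it depends continuously on the data under local convergence, taken in $L^1$ for $F$.}
\medskip

\noindent\emph{Proof.}
Write $\rho_j=\rho(\theta_j)$, $w_j=w(\theta_j)$ and $\nu=\sqrt6$. Put
\[
S=\frac{\sqrt3}{4},\qquad S_0=\frac{\sin(\nu\pi/6)}{\nu},\qquad
S_1=\frac{\sin(\nu\pi/3)}{\nu},\qquad c=\cos\frac{\nu\pi}{2}.
\]
To three decimals these are $0.433$, $0.391$, $0.223$ and $-0.761$.

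For $F=0$, the quantity $2q+w\sin2\theta-2\rho\cos2\theta$ is constant apart from a jump $2(-1)^jSp_j$ at $t_j$. This observation and variation of constants give, for general $F$,
\begin{align}
\rho_{j+1}+\rho_j-Sp_j&=(-1)^j(q_j-q_{j+1})+O(\|F\|),\label{rec1}\\
\rho_{j+1}&=c\rho_j+\nu^{-1}\sin(\nu\pi/2)\,w_j+S_1p_j+O(\|F\|).\label{rec2}
\end{align}
The error terms are linear functionals of $F|_{I_j}$. As $S\ne S_1$, the condition $q(\theta_{j+1})=q_{j+1}$ determines $p_j$. The problem becomes
\[
(\rho_{j+1},w_{j+1})^{\mathsf T}=M(\rho_j,w_j)^{\mathsf T}+\mathbf d_j ,
\]
where $M$ is a fixed $2\times2$ matrix, and $\mathbf d_j$ is bounded and linear in $q_j$, $q_{j+1}$ and $F|_{I_j}$. It suffices to show that $M$ has spectral radius less than one. The unique bounded solution is then $\sum_{l\ge0}M^l\mathbf d_{j-1-l}$, which has all the stated properties.

An eigenvalue $\lambda\ne0$ of $M$ gives a solution with $F=0$, $q_j=0$, and $(\rho_j,w_j,p_j)$ proportional to $\lambda^j$. Here $\rho_0\ne0$, since otherwise Eqs.~(\ref{rec1})--(\ref{rec2}) force $p_j=w_j=0$. The kicked oscillator satisfies
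\[
\rho_{j+1}-2c\rho_j+\rho_{j-1}=S_1p_j+S_0p_{j-1}.
\]
Eliminating $p_j$ by Eq.~(\ref{rec1}), we obtain
\[
(S-S_1)\lambda^2-(2cS+S_0+S_1)\lambda+(S-S_0)=0 .
\]
The three coefficients are $0.210$, $0.045$ and $0.042$, each to within $0.002$. The first exceeds the sum of the other two, so $|\lambda|<1$. $\square$
\medskip

\noindent\emph{Proof of the Proposition.}
Given $(\rho,q,\phi)\in\mathcal B$, apply Lemma~2 with
\[
F=(g+E_1,E_2,E_3),\qquad q_j=(e_j+2\pi\omega_j+\phi_j)/K .
\]
We have $|q_j|\le8\epsilon$, and $\|F\|=O(\sqrt\epsilon)$ by Lemma~1. The resulting solution $(\hat\rho,\hat w,\hat q,(p_j))$ is therefore $O(\sqrt\epsilon)$. Define
\[
\hat\phi_{j-N}=\arcsin(p_j-c_j+\sin\phi_{j-N}).
\]
The argument of the arcsine is $O(\sqrt\epsilon)$ by Lemma~1. Also $|\hat\rho'|\le4+O(\sqrt\epsilon)$ and $\hat q'=O(\sqrt\epsilon)$. Hence, for a small absolute $\epsilon$, the map $(\rho,q,\phi)\mapsto(\hat\rho,\hat q,\hat\phi)$ sends $\mathcal B$ into itself.

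This map is continuous. Indeed, $\theta^-$ depends continuously on the triple and is strictly increasing in $\theta$. The phase $\Psi$ jumps only at the endpoints of the $J_j$. So $f$ varies continuously in $L^1_{\rm loc}$ by dominated convergence, and Lemma~2 applies. The Schauder--Tychonoff theorem now gives a fixed point.

At the fixed point $p_j=c_j$. The jumps of $\hat w$ and $g$ then cancel, and $w=\hat w+g$ solves System~(\ref{dev}) together with $\rho$ and $q$. The identity $q(\theta_j)=q_j$ is Eq.~(\ref{code}), that is, $\mu L(\theta_j)=\Psi(\theta_j)$. The third equation of System~(\ref{dev}) gives $\mu L'=\Psi'$ on each $J_j$. Thus $\Psi=\mu L$ everywhere, and we have an exact solution of System~(\ref{polar}).

If $\omega$ has an even period $2l$, the map commutes with translation of $\theta$ by $l\pi$. We may then take the fixed point in the compact convex subset of periodic triples. $\square$
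\medskip

To pass to the entropy, consider all solutions that satisfy the two bounds in the Proposition and satisfy Eq.~(\ref{code}) for some $\omega$. With their translates they form a compact invariant subset of $\mathcal K(2R)$. The intervals allowed in Eq.~(\ref{code}) are closed and disjoint, so each symbol is a continuous function of the solution. The return map to $Z_2=0$ therefore factors onto the full shift on the $n^2$ pairs $(\omega_{2j},\omega_{2j+1})$. The return time in $\xi$ is $(\pi+O(\epsilon))/R\le4/R$. The variational principle and Abramov's formula~\cite{Abramov} give
\begin{equation}\label{lower}
\mathcal H(2R)\ge\tfrac12R\log\lfloor\epsilon K\rfloor .
\end{equation}

\noindent\emph{Proof of Theorem 1.}
Let $D=(2\sqrt\pi\,\epsilon)^{2/3}\le\frac12$, and choose a tuned $R\in[D\Gamma/2,D\Gamma]$. By Eq.~(\ref{param}),
\[
2/\epsilon\le K\le6/\epsilon,\qquad T\eta=\tau K/(4\gamma).
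\]
If $\gamma\ge2\tau/\epsilon^2$ and $\Gamma/R_0$ is large enough, all of Conditions~(\ref{hyp}) hold. The Proposition gives the symbolic dynamics, and Eq.~(\ref{lower}) gives $\mathcal H(\Gamma)\ge\frac14D\Gamma\log2$. $\square$
\medskip

We turn to the upper bound. Let $R\ge R_1$ and rescale $\mathcal K(R)$ as in Eq.~(\ref{Z}); tuning is no longer needed. Then $|Z|\le1$, $T\ge1$ and $|\ddot Z_i|\le2|Z_i|$. The vectors $\mathbf z_i=(Z_i,\dot Z_i)$ are uniformly bounded and satisfy $|\dot{\mathbf z}_i|\le2|\mathbf z_i|$. Each $\mathbf z_i$ thus vanishes either identically or nowhere, and its norm changes by a bounded factor on unit intervals.

Call a solution \emph{nonplanar} if neither $\mathbf z_i$ vanishes. Call two nonplanar solutions \emph{$\zeta$-close} on an interval if, on that interval,
\[
|\mathbf z_i-\tilde{\mathbf z}_i|\le\zeta\min(|\mathbf z_i|,|\tilde{\mathbf z}_i|),\qquad i=1,2 .
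\]
Put $\bar\mu=2+\mu$.

\medskip\noindent\textbf{Lemma 3.}
\emph{There are absolute constants $d\in(0,1)$ and $C_1$ with the following property. Let $0<\zeta\le\bar\mu^{-2}$. Any family of nonplanar solutions that are pairwise $\zeta$-close on $[s-T,s]$ splits into at most $C_1\bar\mu^{12}$ subfamilies that are pairwise $\zeta$-close on $[s,s+d]$.}
\medskip

\noindent\emph{Proof.}
The implied constants below do not depend on $d$. Fix a member $Z$ of the family as a reference. Let $Q=[s-T,s-T+d]$ and $A_i=|\mathbf z_i(s-T)|$. The \emph{nodes} are the endpoints of $Q$ and the zeros of $Z_1,Z_2$ in $Q$. By Sturm comparison there are at most four nodes. For $t\in Q$ let $t_0$ be a nearest node. For small $d$ there is an absolute $c_0>0$ such that
\begin{equation}\label{node}
|Z_i(t)|\ge c_0A_i|t-t_0| .
\end{equation}
Otherwise $|\dot Z_i|$ would be comparable to $A_i$ throughout $Q$. For small $c_0$, the function $Z_i$ would then have a zero in $Q$ nearer to $t$ than $t_0$ is.

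Let $\Delta$ denote the difference between two members. Split the family so that, within each subfamily,
\[
|\Delta Z_1|,\ |\Delta Z_2|,\ |\Delta L|\le\zeta/\bar\mu\ \text{ at every node},\qquad
|\Delta\mathbf z_i(s)|\le d\zeta|\mathbf z_i(s)| .
\]
The at most twelve nodal values range over intervals of length $O(\zeta)$. Hence $O(\bar\mu^{12}d^{-4})$ subfamilies suffice.

Take two members of one subfamily. On each of the at most six subintervals of $Q$ where $t_0$ is constant, define
\[
\ell(t)=-2\beta\int_{t_0}^t\Big\{Z_1\,[\Delta Z_2-\Delta Z_2(t_0)]+Z_2\,[\Delta Z_1-\Delta Z_1(t_0)]\Big\}\,dt' .
\]
Since $\dot L=-2\beta Z_1Z_2$ along every solution, $\Delta L=\ell+O(\zeta/\bar\mu)$. Taylor expansion about the reference then gives
\[
\Delta\sin\mu L=\mu\ell\cos\mu L+O(\zeta).
\]
For $t'$ between $t_0$ and $t$, Eq.~(\ref{node}) implies
\[
Z_i(t')=O(|Z_i(t)|),\qquad
\Delta Z_i(t')-\Delta Z_i(t_0)=O(\zeta A_i|t-t_0|)=O(\zeta|Z_i(t)|).
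\]
Therefore $\dot\ell/\dot L=O(\zeta)$ and $\ell/\dot L=O(\zeta|t-t_0|)$. Equation~(\ref{node}) also gives
\[
\ddot L/\dot L=\dot Z_1/Z_1+\dot Z_2/Z_2=O(|t-t_0|^{-1}).
\]
So $\ell/\dot L$ has derivative $O(\zeta)$. Write $\mu\ell\cos\mu L=(\ell/\dot L)\,\frac{d}{dt}\sin\mu L$ and integrate by parts on each subinterval. We find
\[
U(t):=\int_s^t\Delta\sin\mu L(t'-T)\,dt'=O(d\zeta),\qquad s\le t\le s+d .
\]

Finally, subtract the two copies of Eq.~(\ref{Z}) on $[s,s+d]$. Let $G$ be the maximum of $|\Delta\mathbf z_i(t)|/|\mathbf z_i(s)|$ over this interval and over $i$. The difference of the feedback terms is $\chi\dot U$ times a component of one of the two solutions. After one integration by parts, it contributes $O(d\zeta)$ to $G$. The initial difference contributes $O(d\zeta)$, and all other terms contribute $O(dG)$. For small $d$ we conclude that $G=O(d\zeta)$. Decreasing $d$ once more gives $\zeta$-closeness. $\square$
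\medskip

\noindent\emph{Proof of Theorem 2(a) and (b).}
Planar solutions have $L=0$. They obey the unforced Duffing equation and carry no entropy. Any other ergodic measure of the time-one map gives mass greater than $1/2$ to a compact set $\{|\mathbf z_1(0)|,|\mathbf z_2(0)|\ge c_1\}$ with $c_1>0$.

For any $s_0\ge T$ and small $\zeta$, this set splits into finitely many families that are pairwise $\zeta$-close on $[-s_0,0]$. By Lemma~3, it splits into at most a constant times $(C_1\bar\mu^{12})^{s_1/d}$ families that are pairwise $\zeta$-close on $[-s_0,s_1]$, where the constant is independent of $s_1$.

Katok's formula~\cite{Katok} states that the entropy of an ergodic measure is the exponential growth rate of the least number of Bowen balls covering mass $1/2$, in the limit of small radius. The entropy per unit $s$ is thus at most $d^{-1}\log(C_1\bar\mu^{12})$. The variational principle and the relation $s=R\xi$ prove (a).

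The upper bound in (b) follows from (a). For the lower bound, apply the Proposition at a tuned $R'\in[R/4,R/2]$. By Eq.~(\ref{param}), $K$ lies between fixed positive multiples of $|\sigma|^{1/8}$ and $|\sigma|^{1/2}$, uniformly in $R$. Hence $K\to\infty$ and $T\eta=\tau K/(4\gamma)\to0$ as $|\sigma|\to\infty$. For large $|\sigma|$, Conditions~(\ref{hyp}) hold and $\lfloor\epsilon K\rfloor\ge|\sigma|^{1/9}$. Equation~(\ref{lower}) gives $\mathcal H(R)\ge R\log|\sigma|/72$. $\square$
\medskip

We have analyzed the time-delay chaotification of the CNLS travelling waves without replacing the delay equation by an approximate map. The chaos obtained is in the travelling coordinate $\xi$. We do not show that the chaotic sets are attracting, and we make no claim about cryptographic security. Gains below the threshold of Theorem~1 are not covered. Neither are the parameters plotted in Ref.~\cite{TZ}, which have $o_2\ne o_4$ and so do not arise from Eqs.~(\ref{cnls}). The results are as follows.

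$\bullet$ For $o_1\ne o_3$, a feedback of any nonzero amplitude and any positive delay is chaotic at all sufficiently large gains. Every message over the resulting alphabet is carried by an exact solution, and can be read from the successive extrema of the output $h$ through Eq.~(\ref{code}).

$\bullet$ The topological entropy is at least an absolute constant times $(\varsigma^2|\sigma|\,|o_1-o_3|/o_2)^{1/3}$. It is therefore unbounded in the gain, although the control never exceeds $|\varsigma|$.

$\bullet$ At large gain, the entropy of the waves of amplitude at most $R$ has the exact order $R\log|\sigma|$ for $C_0R_1\le R\le|\sigma|^{1/4}$.

$\bullet$ For $o_1=o_3$, no amplitude, gain or delay produces positive entropy.

\end{document}
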